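\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=410pt,textheight=620pt,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\diffA}{\mathrm{dA}}
\newcommand{\diffs}{\mathrm{ds}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\Erf}{\operatorname{erf}}
\newcommand{\Top}{\mathbf{T}}
\newcommand{\Lop}{\mathbf{L}}
\newcommand{\Mop}{\mathbf{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Pot}{\mathscr{U}}
\newcommand{\s}{\vartheta}
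\newcommand{\Err}{\Ordo(\e^{-c\sqrt m})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Schwarz functions and planar orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Planar orthogonal polynomials, Schwarz function, asymptotic expansion}
\subjclass[2020]{Primary 42C05, 41A60; secondary 30E15, 60B20}

\begin{abstract}
We give a short proof of the theorem of Hedenmalm and Wennman which expands
the planar orthogonal polynomials for the weight $\e^{-2mQ}$ with an error
$\Err$. Near the boundary of the droplet, the Schwarz functions of a fixed
family of curves turn the orthogonality relations into a linear equation for
one holomorphic function on a disk. The operator in this equation is a Gaussian
average of weighted composition operators, and it is controlled by
Cauchy estimates in one variable. The same Schwarz functions produce the
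approximate potential of the wave function.
\end{abstract}
\maketitle

\section{Overview}
We study the orthonormal polynomial $P$ of degree $n$ in
$L^2(\C,\e^{-2mQ}\diffA)$, as $n=\tau m$ tends to infinity. Hedenmalm and Wennman
\cite{HW} obtained an expansion of $P$ with error $\Err$ by solving a nonlinear
potential problem. Here we prove their theorem by a direct linear argument.
The mass of $|P|^2\e^{-2mQ}$ is concentrated near a curve $\Gamma$, the zero set of
a real-analytic function $V$. On each curve $\{V=t\}$, the conjugate variable is a
holomorphic function of the variable itself, so Cauchy's theorem moves the
orthogonality integrals to $\Gamma$ without any error. This is done in
\S\ref{s:derive}. The resulting equation is solved in \S\ref{s:solve}, and in
\S\ref{s:pass} we compare its solution with $P$. The expansion is then proved.
In \S\ref{s:potential} we recover the approximate potential of
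\cite{HW} as a by-product.

The results are stated as Theorems~\ref{thm:main} and~\ref{thm:pot}. Beyond the
standard description of the droplet and elementary complex analysis, the only
tool is H\"ormander's $\bar\partial$-estimate.

\section{Orthogonal polynomials and their potentials}

\subsection{Notation}
We write $\diffA=\pi^{-1}\diff x\,\diff y$ and $\varDelta=\partial\bar\partial$, and
$\diffs$ is arc length on the unit circle $\T$, normalized to have mass one.
The norm and inner product of $L^2(\C,\e^{-2mQ}\diffA)$ are $\lVert\cdot\rVert$ and
$\langle\cdot,\cdot\rangle$. The polynomial $P=P_{m,n}$ has degree $n$, norm one and
positive leading coefficient, and is orthogonal to the polynomials of lower degree.
As in \cite{HW}, $\Erf$ is the standard normal distribution function. We put
\[
\gamma(t)=\frac{\diff}{\diff t}\Erf(2\sqrt m\,t)=\sqrt{2m/\pi}\;\e^{-2mt^2}.
\]
The letters $C$ and $c$ denote positive constants which may change from line to line.
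They never depend on $m$ or on the indices $j,k,l,N$. We take $m$ large, and absorb
powers of $m$ into $\e^{-c\sqrt m}$ by decreasing $c$.

\subsection{The potential theoretic setting}
\label{ss:setting}
We work in the setting of \cite[\S2.5]{HW}; see \cite{HM} for background.
The potential $Q:\C\to\mathbb{R}$ is $C^2$-smooth, with
$\liminf_{z\to\infty}Q(z)/\log|z|>1$, and $\tau=n/m\in(0,1]$ is fixed.
Let $\check Q$ be the largest subharmonic minorant of $Q$ which is at most
$\tau\log|z|+\Ordo(1)$ at infinity. The droplet $\mathcal S=\{\check Q=Q\}$ is compact,
and $\Omega$ is the unbounded component of its complement. The boundary
$\Gamma=\partial\Omega$ is a real-analytic Jordan curve, near which $Q$ is
real-analytic with $\varDelta Q>0$. The rest of $\partial\mathcal S$ stays away
from $\Gamma$, and $\mathcal S$ contains the inner side of a neighborhood of $\Gamma$.

Let $\phi$ map $\Omega$ conformally onto $\{|w|>1\}$, with $\phi(\infty)=\infty$ and
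$\phi'(\infty)>0$. Let $\calQ$ be bounded and holomorphic in $\Omega$, real at
infinity, with $\Re\calQ=Q$ on $\Gamma$. For small $\sigma>0$, both functions extend
to a neighborhood of the closure of $\Omega_\sigma=\{|\phi|>\e^{-\sigma}\}$. The
harmonic function $\breve Q=\tau\log|\phi|+\Re\calQ$ equals $\check Q$ on $\Omega$, and
\[
Q-\breve Q=V^2,
\]
where $V$ is positive in $\Omega$, negative inside $\Gamma$, and real-analytic with
nonzero gradient near $\Gamma$. By the growth of $Q$, outside any given
neighborhood of $\Gamma$ we have
\begin{equation}\label{eq:growth}
V(z)^2\ge c\log(2+|z|),\qquad z\in\Omega_\sigma .
\end{equation}

\subsection{The main results}
If $h$ is bounded and harmonic in $\Omega_\sigma$, then $h^*$ denotes its harmonic
conjugate with $h^*(\infty)=0$. By a \emph{cut-off} we mean a smooth function
$\chi:\C\to[0,1]$ which is supported in $\Omega_\sigma$ and equals $1$ near
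$\overline\Omega$.

\begin{thm}\label{thm:main}
There exist $\sigma>0$ and bounded harmonic functions $h_0,h_1,\ldots$ on
$\Omega_\sigma$, independent of $m$, with $|h_k+\imag h_k^*|\le(Ck^2)^k$ for $k\ge1$,
such that the following holds. Fix a sufficiently small $\varepsilon>0$, and put
\[
N=\lfloor\varepsilon\sqrt m\rfloor,\qquad h=\sum_{k=0}^Nm^{-k}h_k,\qquad
F=m^{\frac14}\phi^n\,\e^{m\calQ+h+\imag h^*}.
\]
Then, as $n=\tau m\to+\infty$:

{\rm(a)} $\lVert P-\chi F\rVert=\Err$ for any fixed cut-off $\chi$.

{\rm(b)} For some $\eta>0$ we have $P=F\,(1+\Err)$, and hence
\[
|P|^2\e^{-2mQ}=m^{\frac12}\e^{2h-2mV^2}\big(1+\Err\big),
\]
uniformly on the set where $\operatorname{dist}(z,\Omega)\le\eta\,m^{-1/4}$.
\end{thm}

\begin{thm}\label{thm:pot}
There exist a neighborhood $\calN$ of $\Gamma$, harmonic functions $H_k$ on
$\Omega\cup\calN$ and real-analytic functions $G_k$ on $\calN$, all real-valued and
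independent of $m$, with the following properties. We have $H_0=\log|\phi|^2$, and
$|H_k|,|G_k|\le(Ck^2)^k$ for $k\ge1$. If $\varepsilon$ is sufficiently small,
$H=\sum_{k\le N}m^{-k}H_k$ and $G=\sum_{k\le N}m^{-k}G_k$, then the function
\[
\Pot=H\Erf(2\sqrt m\,V)+\frac{G}{\sqrt{2\pi m}}\,\e^{-2mV^2}
\]
satisfies $\varDelta\Pot=m^{\frac12}\e^{2h-2mV^2}(1+\Err)$ uniformly on $\calN$.
\end{thm}

\begin{rem}
(a) Together, these statements are the main result of \cite{HW} (Theorems~5.1
and~8.2 and Corollary~8.3 there), with the same coefficient functions; see
Remark~\ref{rem:unique}. In \cite{HW} the estimate is first obtained for a function
$h^\approx$ produced by a nonlinear iteration, which is then shown to be within
$\Err$ of the truncated series. A change of that size in $h$ does not affect
Theorem~\ref{thm:main}. We state the truncated form, which refers to no
particular construction.

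(b) The constants depend only on the size of the neighborhoods used below, on bounds
for finitely many fixed functions there, and on \eqref{eq:growth}. They are
uniform over any set of $\tau$ on which these data are uniform.
\end{rem}

\subsection{Related work}
The expansion to any fixed order was found by Hedenmalm and Wennman \cite{HW-ONP}.
They computed its coefficients by collapsing the orthogonality relations to $\Gamma$
with Laplace's method, and proved its validity separately, by constructing an
$m$-dependent foliation. The same plan is followed for fixed weights in
\cite{HW-hard}, and the foliation method was recently adapted to finite regularity
by H\"ubner \cite{Hubner}. Cronvall and Wennman \cite{CW} prove edge universality by a
route which avoids the orthogonal polynomials.

The error $\Err$ is due to Hedenmalm \cite{H}, whose proof is the simplest earlier
one known to us. It starts from an error function ansatz for the Cauchy potential
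of $\overline P\e^{-2mQ}$. The ansatz contains an unknown real-analytic function, which
is found by repeated division by $V$ and estimated in a scale of Banach spaces
of functions of two complex variables. The proof in \cite{HW} is a nonlinear
counterpart for the logarithmic potential. Our proof of Theorem~\ref{thm:main}
uses no foliation flow, no ansatz for a potential, and no division by $V$.

Several ingredients are borrowed. The recursion \eqref{eq:rec} is a hierarchy of
collapsed orthogonality relations in the sense of \cite{HW-ONP,HW-hard}. What we add
is the exact identity of Lemma~\ref{lem:sweep}, which lets the hierarchy prove its own
validity and makes its growth easy to bound. Schwarz functions are a classical way
to turn area integrals into contour integrals \cite{Davis}. Sharing out the loss of
radius in Lemma~\ref{lem:growth} is Ovsyannikov's device \cite{Ovs}, a form of which
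appears in \cite{H,HW}, and Lemma~\ref{lem:trunc} follows the idea of \cite[\S10]{HW}.
The $\bar\partial$-correction in \S\ref{s:pass} is the usual one \cite{BBS,HW-ONP}.
Finally, \S\ref{s:potential} combines Duhamel's principle with Bleistein's
integration by parts \cite{Bleistein}.

\section{Derivation of a linear equation}
\label{s:derive}

\subsection{The Schwarz functions}
We use the coordinate $w=\phi(z)$, and write $v=V\circ\phi^{-1}$. Let
\[
\A_s=\{\e^{-s}<|w|<\e^{s}\},\qquad \lVert X\rVert_s=\sup_{\A_s}|X|,\qquad
X^\dagger(w)=\overline{X(1/\bar w)}.
\]
Near $\T$, the function $v$ is a convergent power series in $w$ and $\bar w$, with
$\bar\partial v\ne0$. By the implicit function theorem, we may solve the equation
$v=t$ for $\bar w$. This gives a function $S(w,t)$, holomorphic near
$\T\times\{0\}$ in $\C^2$, with
\begin{equation}\label{eq:schwarz}
\bar w=S(w,v(w)),\qquad S(w,0)=1/w,\qquad \partial_tS(w,v(w))\,\bar\partial v(w)=1 .
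\end{equation}
The last identity is the $\bar\partial$-derivative of the first. For real $t$,
$S(\cdot,t)$ is the Schwarz function of the curve $\{v=t\}$.

On $\T$ we have $w\,\partial_tS(w,0)=2/\partial_{\rm n}v>0$, where $\partial_{\rm n}$ is
the outward normal derivative. Let $D$ be the Szeg\H{o} function with
$|D|^2=\frac12\partial_{\rm n}v$ on $\T$. It is holomorphic and zero-free near
$\{|w|\ge1\}\cup\{\infty\}$, with $D(\infty)>0$. We define weighted composition
operators by
\[
\Top_tX(w)=J(w,t)\,X\Big(\frac1{S(w,t)}\Big),\qquad
J(w,t)=w\,\partial_tS(w,t)\,D(w)\,D^\dagger\Big(\frac1{S(w,t)}\Big).
\]
By the choice of $D$ we have $J(w,0)=1$, so $\Top_0$ is the identity.

Fix $\sigma$ and $t_0$ so small that \S\ref{ss:setting} applies, that $D^{\pm1}$ are
bounded and holomorphic for $|w|>\e^{-2\sigma}$, and that $S^{\pm1}$ and $J$ are bounded
and holomorphic for $w\in\A_{2\sigma}$, $|t|\le t_0$. As $wS(w,0)=1$, there is a constant
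$B\ge2\sigma/t_0$ with $\big|\log|wS(w,t)|\big|\le B|t|$ on this set. Hence, for complex $t$,
\begin{equation}\label{eq:T}
\lVert\Top_tX\rVert_s\le C\lVert X\rVert_{s+B|t|},\qquad 0<s\le2\sigma-B|t|.
\end{equation}
We also fix $\delta\le\sigma/(4B)$ so small that the sets $\{v=t\}$,
$-\delta\le t\le\delta$, are Jordan curves in $\A_{\sigma/2}$ which surround the
origin, and on which \eqref{eq:schwarz} holds. If $X$ is holomorphic in $\A_\sigma$,
then $\Top_tX(w)$ is holomorphic and bounded by $C\lVert X\rVert_\sigma$ for
$w\in\A_{\sigma/2}$ and $|t|<2\delta$.

\subsection{Moving the integral to the circle}

\begin{lem}\label{lem:sweep}
If $g$ and $X$ are holomorphic in $\A_\sigma$, then
\[
\int_{\{|v|<\delta\}}g\,\overline{X^\dagger}\,|D|^2\gamma(v)\,\diffA
=\int_\T g\;\Top X\,\diffs,\qquad\text{where}\quad
\Top X=\int_{-\delta}^{\delta}\Top_tX\,\gamma(t)\,\diff t .
\]
\end{lem}

\begin{proof}
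By \eqref{eq:schwarz}, we have
$2\pi\imag\,\diffA=\diff\bar w\wedge\diff w=\partial_tS\,\diff v\wedge\diff w$, and
\begin{equation}\label{eq:oncurve}
\Top_tX=w\,\partial_tS\,|D|^2\,\overline{X^\dagger}\qquad\text{on }\{v=t\}.
\end{equation}
The left-hand side in the lemma therefore equals
\[
\int_{-\delta}^{\delta}\gamma(t)\oint_{\{v=t\}}g(w)\,\Top_tX(w)\,
\frac{\diff w}{2\pi\imag w}\,\diff t .
\]
The inner integrand is holomorphic in $\A_{\sigma/2}$, so the contour may be moved to $\T$.
\end{proof}

Let $\Pi$ be the projection which keeps the nonnegative powers of a Laurent series.
If $g$ is holomorphic in $\{|w|>\e^{-\sigma}\}\cup\{\infty\}$, and if
\begin{equation}\label{eq:master}
\Pi\,\Top X=1,
\end{equation}
then the integral in Lemma~\ref{lem:sweep} equals $g(\infty)$. Vanishing of $g$ at
infinity will correspond to having degree less than $n$, so \eqref{eq:master} is the
orthogonality relation we need.

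\section{Solving the linear equation}
\label{s:solve}

\subsection{The formal solution}
The odd moments of $\gamma$ vanish, and the even ones are
\begin{equation}\label{eq:moments}
\int_{\mathbb R}t^{2j}\gamma(t)\,\diff t=\frac{(2j)!}{8^jj!}\,m^{-j}\le(j/m)^j .
\end{equation}
Formally, then, $\Top=\sum_jm^{-j}\Lop_j$, where the $\Lop_j$ are the differential operators
\[
\Lop_j=\frac1{8^jj!}\,\partial_t^{2j}\Top_t\big|_{t=0},
\]
and $\Lop_0$ is the identity. We define functions $X_k$, holomorphic in the disk
$|w|<\e^{2\sigma}$, by
\begin{equation}\label{eq:rec}
X_0=1,\qquad X_k=-\sum_{j=1}^k\Pi\Lop_jX_{k-j},\quad k\ge1 .
\end{equation}
This says that the formal series $\calX=\sum_k\s^kX_k$ solves
\begin{equation}\label{eq:formal}
\Pi\sum_{j\ge0}\s^j\Lop_j\calX=1 .
\end{equation}

\begin{lem}\label{lem:growth}
There is a constant $K$ such that $\lVert X_k\rVert_\sigma\le(Kk^2)^k$ for $k\ge1$.
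\end{lem}

\begin{proof}
If $Y$ is holomorphic in $\A_s$, then Cauchy's estimates for its Laurent coefficients
give $|Y-\Pi Y|\le\lVert Y\rVert_s\sum_{i\ge1}\e^{-is}\le\lVert Y\rVert_s/s$ for
$|w|\ge1$. By the maximum principle,
$\lVert\Pi Y\rVert_s\le(1+1/s)\lVert Y\rVert_s$. Together with \eqref{eq:T} and
Cauchy's estimate on the circle $|t|=d/B$, this yields
\[
\lVert\Pi\Lop_jY\rVert_s\le\Big(\frac{Cj}{d^2}\Big)^j\lVert Y\rVert_{s+d},
\qquad j\ge1,\quad\sigma\le s<s+d\le2\sigma .
\]
By \eqref{eq:rec}, $X_k$ is the sum of the $2^{k-1}$ terms
$(-1)^r\Pi\Lop_{j_1}\cdots\Pi\Lop_{j_r}1$, where $j_i\ge1$ and $j_1+\cdots+j_r=k$.
Apply the last estimate to the $i$-th factor with $d=\sigma j_i/k$. These losses add up to
$\sigma$, and the $i$-th factor has norm at most $(Ck^2)^{j_i}$. Each term is thus at most
$(Ck^2)^k$ on $\A_\sigma$.
\end{proof}

\subsection{The truncated solution}
From now on,
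\[
N=\lfloor\varepsilon\sqrt m\rfloor,\qquad X=\sum_{k=0}^Nm^{-k}X_k .
\]
We shall meet finitely many quantities $CN^2/m$, with $C$ independent of
$\varepsilon$, and we take $\varepsilon$ so small that they are all at most $\frac13$.
In particular, $|X-1|\le\frac12$ for $|w|<\e^\sigma$. Moreover,
$(Kk^2/m)^k\le(Kk^2/m)^l\,3^{l-k}$ for $l\le k\le N$, so for each fixed $l$,
\begin{equation}\label{eq:poincare}
X=\sum_{k<l}m^{-k}X_k+\Ordo(m^{-l}).
\end{equation}

\begin{prop}\label{prop:repr}
If $g$ is holomorphic in $\{|w|>\e^{-\sigma}\}\cup\{\infty\}$, then
\[
\int_{\{|v|<\delta\}}g\,\overline{X^\dagger}\,|D|^2\gamma(v)\,\diffA
=g(\infty)+\Err\,\sup_\T|g| .
\]
\end{prop}

\begin{proof}
Suppose that $\psi(t)=\sum\psi_it^i$ is bounded by $M$ in the disk $|t|<2\delta$, so that
$|\psi_i|\le M(2\delta)^{-i}$. Summing the tail of the series if $|t|<\delta$, and its
head if $|t|\ge\delta$, we see that
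\[
\Big|1_{\{|t|<\delta\}}\psi(t)-\sum_{i<2l}\psi_it^i\Big|\le2M(t/\delta)^{2l},
\qquad t\in\mathbb R .
\]
Take $\psi(t)=\Top_tX_k(w)$ with $w\in\T$, and $l=N+1-k$. We integrate against
$\gamma$, and use \eqref{eq:moments} and Lemma~\ref{lem:growth}:
\[
m^{-k}\Big|\Top X_k-\sum_{j\le N-k}m^{-j}\Lop_jX_k\Big|
\le C\Big(\frac{KN^2}m\Big)^k\Big(\frac{l}{\delta^2m}\Big)^l
\le\Big(\frac{CN^2}m\Big)^{N+1}\le3^{-N}.
\]
Summation over $k\le N$ gives
\[
\Top X=\sum_{j+k\le N}m^{-j-k}\Lop_jX_k+\Err\qquad\text{on }\T .
\]
By \eqref{eq:formal}, the sum on the right equals $1$ plus a series of negative
powers of $w$. Its integral against $g\,\diffs$ is $g(\infty)$, and
Lemma~\ref{lem:sweep} completes the proof.
\end{proof}

\subsection{Functions of truncated series}
To pass from $X$ to its logarithm, we use the following observation. Here $|\cdot|$ is
the maximum norm on $\C^d$.

\begin{lem}\label{lem:trunc}
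Let $x_0,x_1,\ldots\in\C^d$ satisfy $|x_k|\le(Ak^2)^k$ for $k\ge1$. Let $\Lambda$ be
holomorphic with $|\Lambda|\le M$ on $\{|x-x_0|<\frac12\}$, and let
$\sum\s^k\Lambda_k$ be the formal series $\Lambda(\sum\s^kx_k)$. Then
$|\Lambda_k|\le M(3Ak^2)^k$ for $k\ge1$, and if $6AN^2\le m$, then
\[
\Big|\Lambda\Big(\sum_{k\le N}m^{-k}x_k\Big)-\sum_{k\le N}m^{-k}\Lambda_k\Big|\le2^{-N}M .
\]
\end{lem}

\begin{proof}
For any $N\ge1$, the function $\Lambda(\sum_{k\le N}\s^kx_k)$ is holomorphic and bounded
by $M$ in the disk $|\s|\le(3AN^2)^{-1}$. Its $k$-th Taylor coefficient is therefore at most
$M(3AN^2)^k$, and it equals $\Lambda_k$ when $k\le N$. Take $k=N$ for the first claim,
and sum over $k>N$ for the second.
\end{proof}

\section{Passing to the orthogonal polynomials}
\label{s:pass}

We return to the $z$-plane and prove Theorem~\ref{thm:main}. On $\Omega_\sigma$, put
\[
\Phi=(2m/\pi)^{\frac14}\,\phi^n\e^{m\calQ}\,\phi'\cdot(D\circ\phi),\qquad
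f=\Phi\cdot(X^\dagger\circ\phi).
\]
Then $|f|\asymp|\Phi|$, and
\begin{equation}\label{eq:Phi}
|\Phi|^2\e^{-2mQ}=|\phi'|^2\,|D\circ\phi|^2\,\gamma(V)\asymp m^{\frac12}\e^{-2mV^2}.
\end{equation}
If $g$ is holomorphic in a fixed neighborhood of $\Gamma$ and $z$ is close to $\Gamma$,
we apply the mean value inequality on the disk of radius $1/m$ about $z$. Since $mQ$
varies by $\Ordo(1)$ on this disk, we get
\begin{equation}\label{eq:point}
|g(z)/\Phi(z)|\le Cm\,\e^{mV(z)^2}\lVert g\rVert .
\end{equation}

\subsection{Approximate orthogonality}
Let $q$ be a polynomial of degree at most $n$. Then $q/\Phi$ is holomorphic in
$\Omega_\sigma\cup\{\infty\}$, and its value $\ell(q)$ at infinity is a positive multiple
of the coefficient of $z^n$ in $q$. Hence $\lambda=\ell(P)$ is positive, and
$\ell(q)=\langle q,\lambda P\rangle$.

By \eqref{eq:growth} and \eqref{eq:Phi}, replacing $\chi$ by the indicator function of
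$\{|V|<\delta\}$ changes $\chi f$ by $\Ordo(\e^{-cm})$ in norm. After this replacement,
the change of variables $w=\phi(z)$ turns $\langle q,\chi f\rangle$ into the integral of
Proposition~\ref{prop:repr}, with $g=(q/\Phi)\circ\phi^{-1}$. By \eqref{eq:point},
$\sup_\T|g|\le Cm\lVert q\rVert$. We conclude that
\begin{equation}\label{eq:orth}
\langle q,\chi f-\lambda P\rangle=\Err\,\lVert q\rVert,\qquad\deg q\le n .
\end{equation}

\subsection{Correction to a polynomial}
H\"ormander's theorem \cite[Theorem~4.4.2]{Hormander} states that if $\varphi$ is
subharmonic on $\C$ and $\int|\omega|^2\e^{-\varphi}\diffA<\infty$, then
$\bar\partial u=\omega$ has a solution with
\[
\int_\C|u|^2\e^{-\varphi}(1+|z|^2)^{-2}\diffA\le\int_\C|\omega|^2\e^{-\varphi}\diffA .
\]
We take $\varphi=2m\check Q$ and $\omega=f\bar\partial\chi$. On the support of
$\bar\partial\chi$ we have $\check Q=Q$ and $V^2\ge c$, so the right-hand side is
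$\Ordo(\e^{-cm})$ by \eqref{eq:Phi}. The function
$(1+|z|^2)^2\e^{-2m(Q-\check Q)}$ is bounded uniformly for large $m$, by
\eqref{eq:growth}, and hence $\lVert u\rVert=\Ordo(\e^{-cm})$.

The function $p=\chi f-u$ is entire. Since $f=\Ordo(|z|^n)$ and
$\e^{-\varphi}\asymp|z|^{-2n}$ at infinity, $|p|^2(1+|z|^2)^{-n-2}$ is integrable,
so $p$ is a polynomial of degree at most $n$. For $q=p-\lambda P$, \eqref{eq:orth} gives
\[
\lVert q\rVert^2=\langle q,\chi f-\lambda P\rangle-\langle q,u\rangle=\Err\,\lVert q\rVert .
\]
Therefore
\begin{equation}\label{eq:L2}
\lVert\chi f-\lambda P\rVert=\Err .
\end{equation}

\subsection{The pointwise estimate and the normalization}
Apply \eqref{eq:point} to $\chi f-\lambda P$ on the curve $V=-\eta_0m^{-1/4}$, where
$\e^{mV^2}=\e^{\eta_0^2\sqrt m}$. If $\eta_0$ is small enough, then \eqref{eq:L2} gives
\begin{equation}\label{eq:unif}
X^\dagger\circ\phi-\lambda P/\Phi=\Err
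\end{equation}
on this curve. By the maximum principle, \eqref{eq:unif} holds throughout its exterior,
which contains the set $\operatorname{dist}(z,\Omega)\le\eta m^{-1/4}$ for some $\eta>0$.
At infinity it reads
\[
\overline{X(0)}=\lambda^2+\Err .
\]
In view of \eqref{eq:poincare}, it follows that every $X_k(0)$ is real. Since
$|X(0)-1|\le\frac12$, it also follows that $\lambda=X(0)^{1/2}+\Err$. So by \eqref{eq:L2}
and \eqref{eq:unif}, the estimates (a) and (b) hold with $f/X(0)^{1/2}$ in place of $F$.

Finally, we define the functions $h_k$ by the identity of formal series
\begin{equation}\label{eq:h}
\sum_{k\ge0}\s^k(h_k+\imag h_k^*)=\log\Big((2/\pi)^{\frac14}\phi'\cdot(D\circ\phi)\Big)
+\log\calX^\dagger\circ\phi-\tfrac12\log\calX(0),
\end{equation}
where $\calX^\dagger=\sum\s^kX_k^\dagger$. The coefficients on the right are bounded and
holomorphic in $\Omega_\sigma$, and real at infinity. Lemma~\ref{lem:trunc}, applied with
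$\Lambda(x,y)=\log x-\frac12\log y$, gives the stated bound for $h_k+\imag h_k^*$, and shows that
\[
f/X(0)^{1/2}=F\,\big(1+\Err\big)\qquad\text{uniformly on }\Omega_\sigma .
\]
As $\lVert\chi f\rVert=\Ordo(1)$ by \eqref{eq:L2}, this completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{rem}
On $\Gamma$ we have $|\phi'|\,\partial_{\rm n}v=(2\varDelta Q)^{1/2}$, so \eqref{eq:h} gives the
known leading term $\e^{2h_0}=|\phi'|(\varDelta Q/\pi)^{1/2}$ there. For $Q=\frac12|z|^2$ and
$\tau=1$, one finds $J=1+\frac43t+\frac13t^2+\cdots$, whence $X_1=-\frac1{12}$ and
$h_1=-\frac1{24}$. This agrees with Stirling's formula for $P=(m^{m+1}/m!)^{1/2}z^m$.
\end{rem}

\section{The approximate potential}
\label{s:potential}

We now prove Theorem~\ref{thm:pot}, working again in the coordinate $w$. Define formal series by
\[
\sum_k\s^ka_k=\frac{|D|^2\,|\calX^\dagger|^2}{\calX(0)},\qquad
\sum_k\s^k\kappa_k(w,t)=\frac{\calX^\dagger(w)\,\Top_t\calX(w)}{w\,\calX(0)},
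\]
where $\s$ is treated as real. By \eqref{eq:h}, the first series is the expansion of
$(\pi/2)^{1/2}|\phi'|^{-2}\exp(2\sum\s^kh_k)$. Since $\varDelta_z=|\phi'|^2\varDelta_w$,
Lemma~\ref{lem:trunc} reduces the equation for $\Pot$ to
\begin{equation}\label{eq:goal}
\varDelta_w\Pot=\Big(\sum_{k\le N}m^{-k}a_k+\Err\Big)\gamma(v).
\end{equation}
The functions $\kappa_k$ are holomorphic for $w\in\A_{\sigma/2}$ and $|t|<2\delta$. By
Lemma~\ref{lem:trunc}, they are bounded there by $(Ck^2)^k$ for $k\ge1$. By
\eqref{eq:schwarz} and \eqref{eq:oncurve},
\begin{equation}\label{eq:kappa}
\kappa_k(w,v(w))\,\bar\partial v(w)=a_k(w).
\end{equation}

\subsection{A potential for each level curve}
Put
\[
u_k(w,t)=\int_{w^*}^{w}\kappa_k(\zeta,t)\,\diff\zeta,\qquad w^*=\overline{S(w,\bar t\,)},
\]
with integration along a segment. After decreasing $\delta$, the segment lies in
$\A_{\sigma/2}$ whenever $|t|<2\delta$ and $w$ is in a thin annulus $\A'$ about $\T$.
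The point $w^*$ is antiholomorphic in $w$ and holomorphic in $t$, and it equals $w$
when $t=v(w)$. Thus $u_k$ is harmonic in $w$ and holomorphic in $t$, and
\begin{equation}\label{eq:u}
\partial_wu_k=\kappa_k,\qquad u_k(w,v(w))=0 .
\end{equation}
Moreover, $u_k$ is real for real $t$. Indeed, it vanishes on the curve $\{v=t\}$, where
$\partial_wu_k$ is the real multiple $a_k|\partial v|^{-2}$ of $\partial v$, by
\eqref{eq:kappa}. So for small real $t$, the harmonic function $\Im u_k(\cdot,t)$
vanishes on a curve together with its gradient, and hence vanishes identically.

\subsection{The coefficient functions}
Starting from $b_{-1}=0$, we define $H_k(w)$ and $b_k(w,t)$ by
\begin{equation}\label{eq:div}
u_k+\partial_tb_{k-1}=H_k+4t\,b_k .
\end{equation}
In terms of the operator $\Mop\psi(t)=(\psi(t)-\psi(0))/(4t)$, this means that
\[
b_k=\sum_{j=0}^k\Mop(\partial_t\Mop)^ju_{k-j},\qquad
H_k=\sum_{j=0}^k(\partial_t\Mop)^ju_{k-j}\big|_{t=0}
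=\sum_{j=0}^k\frac{\partial_t^{2j}u_{k-j}(\cdot,0)}{8^jj!}.
\]
The last equality is checked on monomials in $t$. These functions are harmonic in $w$,
and real for real $t$. On a disk of radius at least $\delta$, the operator $\Mop$ has norm
at most $1/(2\delta)$ for the supremum norm. Each $\partial_t$ costs a factor $k/\delta$
if the radius is decreased by $\delta/k$. Hence
\begin{equation}\label{eq:b}
|H_k|+|b_k|\le(Ck^2)^k,\qquad k\ge1,\quad w\in\A',\quad|t|<\delta .
\end{equation}
The same bound holds for the derivatives of order at most two, if $|t|<\delta/2$ and
$w$ lies in a smaller annulus. We let $\calN$ correspond to such an annulus, on which
$|v|<\delta/2$.

Since $\kappa_0(w,0)=1/w$, we have $H_0=\log|w|^2$. By \eqref{eq:u},
\[
\sum_k\s^k\partial H_k=\frac{\calX^\dagger}{w\,\calX(0)}\sum_j\s^j\Lop_j\calX .
\]
By \eqref{eq:formal} and the identity $\calX^\dagger(\infty)=\calX(0)$, the coefficients on the
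right are holomorphic for $|w|>\e^{-\sigma}$, and those with $k\ge1$ are $\Ordo(w^{-2})$ at
infinity. So for $k\ge1$, $\partial H_k$ has a primitive which is holomorphic in
$\{|w|>\e^{-\sigma}\}\cup\{\infty\}$. The real function $H_k$ is twice the real part of
this primitive, plus a constant. It therefore extends as a bounded harmonic function to the
exterior, where the bound \eqref{eq:b} for $H_k$ persists by the maximum principle.

\subsection{The potential equation}
Put $G_k(w)=-2b_k(w,v(w))$. Let $u$ and $b$ be the sums of $m^{-k}u_k$ and $m^{-k}b_k$
over $k\le N$, and let
\[
W(w,t)=H(w)\Erf(2\sqrt m\,t)-m^{-1}b(w,t)\,\gamma(t).
\]
Then $\Pot(w)=W(w,v(w))$, and $W$ is harmonic in $w$. Since $\gamma'=-4mt\gamma$,
summing \eqref{eq:div} gives
\[
\partial_tW=(u-r)\,\gamma,\qquad r=m^{-N-1}\partial_tb_N .
\]
By \eqref{eq:b}, $r$ and its first derivatives are $\Err$. As $u(w,v(w))=0$, the chain
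rule gives
\[
\partial\Pot=(\partial_wW)(w,v)-r(w,v)\,\gamma(v)\,\partial v .
\]
We now apply $\bar\partial$. The function $\partial_wW$ is holomorphic in $w$ for fixed $t$,
so we obtain
\[
\varDelta_w\Pot=\Big((\partial_wu)(w,v)\,\bar\partial v+\Err\Big)\gamma(v).
\]
By \eqref{eq:u} and \eqref{eq:kappa}, this is \eqref{eq:goal}. Theorem~\ref{thm:pot} is proved.\qed

\begin{rem}\label{rem:unique}
The potential equation has only one formal solution of this form, so our coefficients
are those of \cite{HW}. Indeed, for harmonic $H$, differentiation gives
\[
\varDelta\Pot=\gamma(V)\big\{-4mV|\partial V|^2(H-2VG)+\mathcal R(H,G)\big\},
\]
where $\mathcal R$ is a linear differential operator whose coefficients are polynomials in
$1/m$. The expression in braces must equal $(\pi/2)^{1/2}\e^{2h}$. If the coefficients of
index less than $k$ are known, then the terms of order $m^{1-k}$ determine $H_k-2VG_k$.
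This fixes $H_k$ on $\Gamma$, and hence $H_k$ and $G_k$. The terms of order $m^{-k}$,
restricted to $\Gamma$, then determine $h_k$.
\end{rem}

\end{document}
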